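\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\calV}{\mathcal V}
\newcommand{\baralpha}{\overline{\alpha}}
\newcommand{\eqv}[1]{\stackrel{#1}{\equiv}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Opt}{Opt}

\begin{document}

\title[Bridges, syntactic congruences, and similarity]
{Zhuk's bridges, syntactic congruences, and similarity}
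\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willard proved that, for finite algebras in a locally finite Taylor variety,
two meet-irreducible congruences are joined by a good bridge exactly when the
corresponding quotients are similar. We give a short proof. Any bridge induces
an isomorphism between the syntactic algebras of the diagonal in its two
anchors. For an anchor inside the monolith, this syntactic algebra is the
difference algebra if the monolith is abelian, and is the anchor itself
otherwise. The theorem follows at once.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The Dichotomy Theorem for constraint satisfaction problems is due to Bulatov
\cite{bulatov} and Zhuk \cite{zhuk2020}. Zhuk's argument follows linear
behaviour from one variable of an instance to another by means of 4-ary
relations called \emph{bridges}, which remain a tool in his later proofs
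\cite{zhuk2024,zhuk2026}. Their algebraic meaning was found by Willard. In
\cite{similar} he carried Freese's similarity relation \cite{freese} beyond
congruence modular varieties: subdirectly irreducible algebras $\m A$ and
$\m B$ are \emph{similar} if certain derived algebras $D(\m A)$ and $D(\m B)$
are isomorphic. He then proved \cite[Corollary~6.11]{bridges} that, for
meet-irreducible congruences $\rho,\sigma$ of finite algebras $\m A,\m B$ in a
locally finite Taylor variety, three conditions are equivalent: $\rho$ and
$\sigma$ are joined by a ``good'' bridge; $\m A/\rho$ and $\m B/\sigma$ are
joined by a ``similarity bridge''; and $\m A/\rho$ and $\m B/\sigma$ are
similar.

Willard's proof, the only one we know, turns a good bridge into a similarity
bridge. He develops the theory of optimal bridges, and shows by a separate
argument that a good bridge cannot join an abelian monolith to a nonabelian
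one. He treats the abelian case by moving the bridge to $D(\m A)$ and
$D(\m B)$ and analysing it there in seven claims
\cite[Theorem~6.10]{bridges}. The structure of $D(\m A)$, and the passage from
similarity bridges to similarity, are imported from \cite{similar}.

Our purpose is to give a shorter proof, which goes from a good bridge directly
to similarity. After factoring out $\rho$ and $\sigma$, a bridge is a subdirect
product of two reflexive relations in which the two diagonals correspond. The
syntactic algebra of a subset is unchanged when the subset is pulled back along
a surjective homomorphism. So the two diagonals have isomorphic syntactic
algebras, and it only remains to compute these algebras.

Section~\ref{sec:defs} recalls syntactic congruences and states the only two
results that we use without proof. Both are classical, and both are also used
in \cite{bridges}. No result of \cite{similar} or \cite{bridges} is assumed.
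In Section~\ref{sec:sim} we show that $D(\m A)$ is a syntactic algebra when the
monolith is abelian. Section~\ref{sec:bridge} attaches an isomorphism to each
bridge, and Section~\ref{sec:anchor} computes the syntactic algebra when the
monolith is nonabelian. In Section~\ref{sec:main} we deduce Willard's theorem
(Theorem~\ref{thm:main}). As by-products we obtain his description of optimal
bridges by centralizers and a sharper form of \cite[Theorem~6.10]{bridges}.

\section{Definitions and standard facts} \label{sec:defs}

For general background see \cite{bergman}; the terminology is that of
\cite{bridges}. We write $\hat a$ for the pair $(a,a)$, and
$0_A=\{\hat a: a\in A\}$ for the diagonal. A congruence $\rho$ of a finite
algebra is \emph{meet-irreducible} if there is a least congruence $\rho^+$
strictly above it. An algebra is \emph{subdirectly irreducible} if it has a
least nonzero congruence, its \emph{monolith}.

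A reflexive subuniverse $L$ of $\m A^2$, regarded as an algebra, is denoted by
$\m A(L)$. Its unary polynomials are the maps
\begin{equation} \label{eq:pol}
(x,y)\mapsto \bigl(t(x,\tup u),\,t(y,\tup v)\bigr),
\qquad \text{$t$ a term, all $(u_i,v_i)\in L$.}
\end{equation}
By reflexivity, any polynomial of $\m A$, acting coordinatewise, is a
polynomial of $\m A(L)$.

\begin{df} \label{df:cent}
Suppose $\delta\leq\theta$ in $\Con(\m A)$. The \emph{centralizer}
$(\delta:\theta)$ consists of the pairs $(a,a')\in A^2$ such that
\[
t(a,\tup u)\eqv{\delta}t(a,\tup v) \iff t(a',\tup u)\eqv{\delta}t(a',\tup v)
\]
whenever $t$ is a term and all $(u_i,v_i)$ lie in $\theta$. The congruence
$\theta$ is \emph{abelian} if $\theta\leq(0:\theta)$.
\end{df}

The relation $(\delta:\theta)$ is an equivalence relation preserved by unary
polynomials. It is therefore a congruence, and so it is the usual largest
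congruence centralizing $\theta$ modulo $\delta$. The definition also gives
$(\delta:\theta)/\delta=(0:\theta/\delta)$.

A variety is \emph{Taylor} if it has an idempotent term $t$ such that, for each
position $i$, it satisfies an identity $t(\ldots)\approx t(\ldots)$ whose
arguments are the variables $x,y$, with $x$ in position $i$ on the left and $y$
in position $i$ on the right. An algebra is Taylor if it generates a Taylor
variety. This hypothesis is used only to obtain a weak difference term, of
which we need the following property.

\begin{thm}[{\cite[Theorem 9.6]{tct}, \cite[Corollary 5.3]{taylor}; see also
\cite[Theorem 4.8]{kearnes-szendrei}}] \label{thm:wdt}
Every locally finite Taylor variety has a ternary term $d$ such that
\begin{equation} \label{eq:d}
d(a,a,b)=b=d(b,a,a)
\end{equation}
whenever $(a,b)$ belongs to an abelian congruence of an algebra in the variety.
\end{thm}

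The second quoted result is the description of a minimal set of nonabelian
type in tame congruence theory.

\begin{prp}[{\cite[Theorems 2.8 and 5.7, Lemmas 2.13, 4.15 and 4.17]{tct}}]
\label{prp:tct}
Suppose $\mu$ is a nonabelian minimal nonzero congruence of a finite algebra
$\m A$. Then there are a set $U\subseteq A$, distinct elements $0,1\in U$, a
unary polynomial $e$, and a binary polynomial $x\cdot y$ such that:
\begin{enumerate}
\item $e(A)=U$, and $e$ is the identity on $U$.
\item \label{tct:trace}
The nondiagonal pairs in $\mu\cap U^2$ are exactly $(0,1)$ and $(1,0)$.
\item $x\cdot 1=1\cdot x=x$ for all $x\in U$, and $x\cdot 0=x$ for all
$x\in U\setminus\{1\}$.
\end{enumerate}
\end{prp}

Our main tool comes from the theory of formal languages, where it goes back to
Sch\"utzenberger; see \cite{almeida}, and \cite[\S2.3]{cegielski} for further
references.

\begin{df}
The \emph{syntactic congruence} of a subset $X$ of an algebra $\m P$ is
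\[
\Sigma(\m P,X)=\{(x,x')\in P^2 :
p(x)\in X\Leftrightarrow p(x')\in X \text{ for all } p\in\Pol_1(\m P)\}.
\]
The quotient $\m P/\Sigma(\m P,X)$ is the \emph{syntactic algebra} of $X$.
\end{df}

This too is an equivalence relation preserved by unary polynomials, hence a
congruence. It is the largest congruence for which $X$ is a union of classes.
We write $[x]$ for the class of $x$. The next lemma is standard. In algebraic
logic it appears as the fact that Leibniz congruences commute with inverse
images under surjective homomorphisms \cite{font}.

\begin{lm} \label{lm:transfer}
Suppose $T\leq \m P\times\m Q$ is subdirect, $X\subseteq P$, $Y\subseteq Q$,
and $x\in X\Leftrightarrow y\in Y$ for all $(x,y)\in T$. Then
$\{([x],[y]):(x,y)\in T\}$ is the graph of an isomorphism
$\m P/\Sigma(\m P,X)\to\m Q/\Sigma(\m Q,Y)$.
\end{lm}

\begin{proof}
Let $(x,y),(x',y')\in T$ with $[x]=[x']$, and let $q(z)=t(z,\tup v)$ be a unary
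polynomial of $\m Q$. Choose $u_i$ with $(u_i,v_i)\in T$ and put
$p(z)=t(z,\tup u)$. Then $(p(x),q(y))$ and $(p(x'),q(y'))$ lie in $T$, so
\[
q(y)\in Y\iff p(x)\in X\iff p(x')\in X\iff q(y')\in Y.
\]
Thus $[y]=[y']$. By symmetry, $[y]=[y']$ implies $[x]=[x']$. The image of $T$
in the product of the two quotients is therefore a subuniverse which is the
graph of a bijection.
\end{proof}

\section{Similarity and the difference algebra} \label{sec:sim}

Throughout this section, all algebras belong to a variety $\calV$ having a term
$d$ with the property in Theorem~\ref{thm:wdt}. They need not be finite.

\begin{df}[\cite{freese,similar}] \label{df:D}
Suppose $\m A$ is subdirectly irreducible with monolith $\mu$.
\begin{enumerate}
\item If $\mu$ is abelian, put $\alpha=(0:\mu)$, and let $\Delta$ be the
congruence of $\m A(\mu)$ generated by the pairs $(\hat a,\hat c)$ with
$(a,c)\in\alpha$. The \emph{difference algebra} is $D(\m A)=\m A(\mu)/\Delta$.
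\item If $\mu$ is nonabelian, put $D(\m A)=\m A$.
\end{enumerate}
\emph{Similarity} of subdirectly irreducible algebras is defined by
$\m A\sim\m B\iff D(\m A)\cong D(\m B)$.
\end{df}

In the abelian case we use two more congruences of $\m A(\mu)$. The first,
$\eta$, relates two pairs when their first coordinates are equal. The second,
$\baralpha$, relates them when their first coordinates are $\alpha$-related.
Clearly $\baralpha$ contains $\eta$ and $\Delta$. Part (1) of the next lemma is
Maltsev's familiar argument, and part (2) is an instance of
\cite[Lemmas 6.7 and 6.8]{kearnes-kiss}.

\begin{lm} \label{lm:ab}
Suppose $\m A$ is subdirectly irreducible with abelian monolith $\mu$.
\begin{enumerate}
\item \label{ab:1}
If $L\leq\m A^2$ and $0_A\subseteq L\subseteq\mu$, then $L=0_A$ or $L=\mu$.
\item \label{ab:2}
$\baralpha=\Delta\circ\eta\circ\Delta$.
\item \label{ab:3}
If $\psi\in\Con(\m A(\mu))$ and $\eta\nleq\psi$, then $\psi\wedge\eta=0$ and
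$\psi\leq\baralpha$.
\end{enumerate}
\end{lm}

\begin{proof}
\eqref{ab:1} By \eqref{eq:d}, if $(a,b)\in L$ then
$(b,a)=d(\hat a,(a,b),\hat b)\in L$. If also $(b,c)\in L$, then
$(a,c)=d((a,b),\hat b,(b,c))\in L$. So $L$ is a congruence below $\mu$.

\eqref{ab:2} Only $\subseteq$ needs proof. If $(a,b),(c,e)\in\mu$ and
$(a,c)\in\alpha$, then
\begin{align*}
(a,b)=d((a,b),\hat a,\hat a)
&\eqv{\Delta} d((a,b),\hat c,\hat c)\\
&\eqv{\eta} d(\hat a,\hat c,(c,e))
\eqv{\Delta} d(\hat c,\hat c,(c,e))=(c,e).
\end{align*}

\eqref{ab:3} The set $N=\{(a,b)\in\mu:(a,b)\eqv{\psi}\hat a\}$ is a reflexive
subuniverse of $\m A^2$. Since $\eta\nleq\psi$ we have $N\neq\mu$, so $N=0_A$
by \eqref{ab:1}. If $(a,b)\eqv{\psi}(a,c)$, then
\[
(b,c)=d((a,c),(a,b),\hat b)\eqv{\psi}d((a,b),(a,b),\hat b)=\hat b,
\]
whence $(b,c)\in N$ and $b=c$. This proves $\psi\wedge\eta=0$.

Now let $(a,b)\eqv{\psi}(c,e)$. For any term $t$ and pairs $(u_i,v_i)\in\mu$,
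\begin{align*}
\bigl(t(a,\tup u),t(b,\tup u)\bigr)
&\eqv{\psi}\bigl(t(c,\tup u),t(e,\tup u)\bigr),\\
\bigl(t(a,\tup u),t(b,\tup v)\bigr)
&\eqv{\psi}\bigl(t(c,\tup u),t(e,\tup v)\bigr).
\end{align*}
The two pairs on the left are $\eta$-related, and so are the two on the right.
As $\psi\wedge\eta=0$, the pairs on the left are equal if and only if those on
the right are equal. By Definition~\ref{df:cent} this says $(b,e)\in\alpha$.
Since $\mu\leq\alpha$, we get $(a,c)\in\alpha$.
\end{proof}

The second assertion of the next proposition is part of
\cite[Corollary~4.8]{similar}, which extends work of Freese \cite{freese}. The
first could also be deduced from that corollary. We prove both directly.

\begin{prp} \label{prp:D}
Suppose $\m A$ is subdirectly irreducible with abelian monolith $\mu$. Then
$\Delta=\Sigma(\m A(\mu),0_A)$ and $\Delta\wedge\eta=0$. Moreover, $D(\m A)$ is
subdirectly irreducible with monolith $\baralpha/\Delta$.
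\end{prp}

\begin{proof}
We first show that, for $\psi\in\Con(\m A(\mu))$,
\begin{equation} \label{eq:max}
\Delta\leq\psi \text{ and } \eta\nleq\psi
\quad\Longrightarrow\quad \psi=\Delta.
\end{equation}
Let $(x,y)\in\psi$. By parts \eqref{ab:3} and \eqref{ab:2} of
Lemma~\ref{lm:ab}, there are $x',y'$ with
$x\eqv{\Delta}x'\eqv{\eta}y'\eqv{\Delta}y$. Then $(x',y')\in\psi\wedge\eta=0$,
so $(x,y)\in\Delta$, as claimed.

Put $\Sigma=\Sigma(\m A(\mu),0_A)$. Comparing \eqref{eq:pol} with
Definition~\ref{df:cent} gives
\begin{equation} \label{eq:diag}
(\hat a,\hat c)\in\Sigma\iff(a,c)\in\alpha,
\end{equation}
so $\Delta\leq\Sigma$. Also $\eta\nleq\Sigma$, because $\eta$ relates any
$(a,b)\in\mu\setminus 0_A$ to $\hat a$. Hence $\Sigma=\Delta$ by
\eqref{eq:max}. In particular $\eta\nleq\Delta$, so $\Delta<\baralpha$, and
$\Delta\wedge\eta=0$ by Lemma~\ref{lm:ab}\eqref{ab:3}. Finally, every
$\psi>\Delta$ contains $\eta$ by \eqref{eq:max}, and so contains
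$\Delta\circ\eta\circ\Delta=\baralpha$.
\end{proof}

From now on we regard a subset of $A\times A\times B\times B$ as a binary
relation between $A^2$ and $B^2$. Converses and composites are taken in this
sense.

\begin{df}[\cite{similar}]
Let $\m A,\m B$ be subdirectly irreducible, with monoliths $\mu,\kappa$. We
call $T\leq\m A^2\times\m B^2$ a \emph{similarity bridge} from $\m A$ to $\m B$
if:
\begin{enumerate}[label=(B\arabic*)]
\item \label{B1} $T$ projects onto $\mu$ in $A^2$ and onto $\kappa$ in $B^2$.
\item \label{B2} If $(x,y)\in T$, then $x\in 0_A\Leftrightarrow y\in 0_B$.
\item \label{B3} If $(a_1,a_2,b_1,b_2)\in T$, then $(\hat a_1,\hat b_1)$ and
$(\hat a_2,\hat b_2)$ lie in $T$.
\end{enumerate}
\end{df}

The following is the easy direction of the main theorem. Up to the order of
coordinates, the relation used in its proof is Willard's
\cite[Corollary~7.8(2)]{similar}.

\begin{cor} \label{cor:easy}
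If $\m A\sim\m B$, then there is a similarity bridge from $\m A$ to $\m B$.
\end{cor}

\begin{proof}
Similarity bridges are closed under converse and composition. An isomorphism
$g$ of subdirectly irreducible algebras gives one, consisting of the tuples
$(a,b,g(a),g(b))$ with $(a,b)$ in the monolith. So it suffices to find a
similarity bridge from $\m A$ to $D(\m A)$ when the monolith $\mu$ is abelian.
Take the subuniverse
\[
T=\{(b,\,c,\,(a,b)/\Delta,\,(a,c)/\Delta) : (a,b),(a,c)\in\mu\}.
\]
Its projection to $A^2$ is $\mu$. Its other projection is the image of $\eta$,
which is the monolith $\baralpha/\Delta$ by Lemma~\ref{lm:ab}\eqref{ab:2}.
Condition \ref{B2} holds because $\Delta\wedge\eta=0$. For \ref{B3}, replace
$c$ by $b$, or $b$ by $c$.
\end{proof}

\section{Zhuk's bridges as isomorphisms} \label{sec:bridge}

Here $\m A$ and $\m B$ are any finite algebras of the same signature, with
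congruences $\rho\neq A^2$ and $\sigma\neq B^2$.

\begin{df}[Zhuk \cite{zhuk2020}, in the terminology of \cite{bridges}]
We call $T\leq\m A^2\times\m B^2$ a \emph{bridge} from $(\m A,\rho)$ to
$(\m B,\sigma)$ if:
\begin{enumerate}[label=(B\arabic*${}^\ast$),start=0]
\item \label{Z0} Membership of $(a_1,a_2,b_1,b_2)$ in $T$ depends only on the
classes $a_i/\rho$ and $b_i/\sigma$.
\item \label{Z1} The \emph{anchors} $L=\pr_{1,2}(T)$ and $R=\pr_{3,4}(T)$
satisfy $\rho\subsetneq L$ and $\sigma\subsetneq R$.
\item \label{Z2} If $(x,y)\in T$, then $x\in\rho\Leftrightarrow y\in\sigma$.
\end{enumerate}
We then also speak of a bridge from $(\m A,\rho,L)$ to $(\m B,\sigma,R)$. Its
\emph{trace} is $\tr(T)=\{(a,b):(\hat a,\hat b)\in T\}$. It is \emph{reflexive}
if $\m A=\m B$ and its trace is a reflexive relation.
\end{df}

\begin{df}[\cite{zhuk2020,bridges}]
Let $\Cov(\rho)$ be the set of minimal members of
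$\{L\leq\m A^2:\rho\subsetneq L=\rho\circ L\circ\rho\}$.
\begin{enumerate}
\item $\rho$ is \emph{irreducible} if $\Cov(\rho)$ has just one member.
\item A bridge is \emph{compact} if its anchors belong to $\Cov(\rho)$ and
$\Cov(\sigma)$.
\item For meet-irreducible $\rho$ and $\sigma$, a bridge is \emph{good} if it
contains a compact bridge which has the same trace and whose anchors lie in
$\rho^+$ and $\sigma^+$.
\end{enumerate}
\end{df}

\begin{lm}[cf.\ {\cite[Lemma 4.8]{bridges}}] \label{lm:compact}
Every bridge contains a compact bridge with the same trace.
\end{lm}

\begin{proof}
Among the bridges with that trace contained in the given one, let $T$ be
minimal. Its left anchor contains some $L\in\Cov(\rho)$. By \ref{Z2}, the set
$T\cap(L\times B^2)$ is again a bridge, and it has the same trace. So it equals
$T$, and $L$ is the left anchor. The right anchor is treated in the same way.
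\end{proof}

By \ref{Z0}, the bridges from $(\m A,\rho)$ to $(\m B,\sigma)$ are exactly the
preimages of the bridges from $(\m A/\rho,0)$ to $(\m B/\sigma,0)$. This
correspondence respects anchors, traces, reflexivity, goodness and \ref{B3}. In
proofs we may therefore take $\rho$ and $\sigma$ to be zero.

\begin{df}
For a reflexive $L\leq\m A^2$, put $\Sigma_L=\Sigma(\m A(L),0_A)$ and
$S(L)=\m A(L)/\Sigma_L$.
\end{df}

The whole proof rests on the following observation.

\begin{prp} \label{prp:key}
Suppose $T$ is a bridge from $(\m A,0,L)$ to $(\m B,0,R)$. Then there is an
isomorphism $f_T:S(L)\to S(R)$ such that $f_T([x])=[y]$ for all $(x,y)\in T$.
\end{prp}

\begin{proof}
$T$ is subdirect in $\m A(L)\times\m B(R)$, and \ref{Z2} is the hypothesis of
Lemma~\ref{lm:transfer} for $X=0_A$ and $Y=0_B$.
\end{proof}

\section{Syntactic algebras in locally finite Taylor varieties}
\label{sec:anchor}

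We now compute $S(L)$ for $L$ inside the monolith. Only the nonabelian case is
left. The device of applying the polynomial $x\cdot y$ to tuples of a bridge is
used in \cite[Lemma~6.2 and Theorem~6.6]{bridges}. For irreducible congruences
of idempotent algebras, Zhuk \cite[Section~2]{zhuk2024} has closely related
results: bridges at his ``PC'' congruences are essentially trivial, and never
lead to ``linear'' congruences.

\begin{prp} \label{prp:S}
Suppose $\m A$ is a finite subdirectly irreducible Taylor algebra with monolith
$\mu$, and $L\leq\m A^2$ satisfies $0_A\subsetneq L\subseteq\mu$.
\begin{enumerate}
\item \label{S:ab}
If $\mu$ is abelian, then $L=\mu$, and $S(L)=D(\m A)$ is subdirectly
irreducible.
\item \label{S:nonab}
If $\mu$ is nonabelian, then $\Sigma_L$ is the equality relation, and
$S(L)\cong\m A(L)$ is not subdirectly irreducible.
\end{enumerate}
\end{prp}

\begin{proof}
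\eqref{S:ab} The variety generated by $\m A$ is locally finite, so
Theorem~\ref{thm:wdt} applies. Use Lemma~\ref{lm:ab}\eqref{ab:1} and
Proposition~\ref{prp:D}.

\eqref{S:nonab} Take $U$, $0$, $1$, $e$ and $x\cdot y$ from
Proposition~\ref{prp:tct}. The congruence $\Sigma(\m A,e^{-1}(1))$ omits the
pair $(0,1)$ of the monolith, so it is $0_A$. Composing unary polynomials with
$e$, we conclude:
\begin{itemize}
\item[$(*)$] for any $a\neq a'$ in $A$, some unary polynomial with range in $U$
sends exactly one of $a,a'$ to $1$.
\end{itemize}
Apply $(*)$ to a pair in $L\setminus 0_A$. By
Proposition~\ref{prp:tct}\eqref{tct:trace}, we find that $L$ contains a pair
$w\in\{(0,1),(1,0)\}$.

Suppose $\Sigma_L$ relates distinct pairs $(a,b)$ and $(a',b')$. Replacing $L$
by its converse if necessary, assume $a\neq a'$. After applying a polynomial
given by $(*)$, and possibly exchanging the two pairs, we may assume that
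$a,b,a',b'\in U$ and $a=1\neq a'$. Either both pairs are diagonal or neither
is. In the first case,
\[
w=(1,1)\cdot w\eqv{\Sigma_L}(a',a')\cdot w=(a',a').
\]
In the second case the pairs are $(1,0)$ and $(0,1)$, and
\[
(0,0)=(1,0)\cdot(0,1)\eqv{\Sigma_L}(0,1)\cdot(0,1)=(0,1).
\]
In each case $\Sigma_L$ relates a diagonal pair to a nondiagonal one, which is
impossible. So $\Sigma_L$ is equality.

The two projection kernels of $\m A(L)$ have meet zero. Both are nonzero, since
they relate any $(a,b)\in L\setminus 0_A$ to $\hat a$ and to $\hat b$
respectively. Hence $\m A(L)$ is not subdirectly irreducible.
\end{proof}

\section{From bridges to centrality and similarity} \label{sec:main}

The results of this section are read off from the isomorphism $f_T$. The first
two are by-products, and are not needed for Theorem~\ref{thm:main}. In the
notation of \cite{bridges}, the first says that $\Opt(\rho)=(\rho:\rho^+)$.

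\begin{lm}[Willard {\cite[Lemma 6.2(1)]{bridges}}]
Suppose $\rho$ is a meet-irreducible congruence of a finite Taylor algebra
$\m A$, and $L\in\Cov(\rho)$ lies in $\rho^+$. Then $(\rho:\rho^+)$ is the
largest trace of a reflexive bridge from $(\m A,\rho,L)$ to itself.
\end{lm}

\begin{proof}
Assume $\rho=0$ and write $\mu=\rho^+$. The relation $\Sigma_L$ is such a
bridge. If $T$ is another and $(a,b)\in\tr(T)$, then
$[\hat a]=f_T([\hat a])=[\hat b]$. So $\tr(\Sigma_L)$ is the largest trace. If
$\mu$ is abelian, then $L=\mu$ and this trace is $(0:\mu)$ by \eqref{eq:diag}.
Otherwise it is $0_A$ by Proposition~\ref{prp:S}\eqref{S:nonab}, and
$(0:\mu)=0_A$ because $(0:\mu)$ does not contain the monolith.
\end{proof}

\begin{thm} \label{thm:B3}
Suppose $\rho,\sigma$ are meet-irreducible congruences of finite algebras
$\m A,\m B$ in a locally finite Taylor variety, with $\rho^+/\rho$ and
$\sigma^+/\sigma$ abelian. Let $\beta=(\sigma:\sigma^+)$, and let $T$ be a
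bridge from $(\m A,\rho,\rho^+)$ to $(\m B,\sigma,\sigma^+)$. If
$(a_1,a_2,b_1,b_2)\in T$, then $(a_i,b_i)\in\tr(T)\circ\beta$ for $i=1,2$. In
particular, $T$ satisfies \ref{B3} whenever $\tr(T)\circ\beta=\tr(T)$.
\end{thm}

\begin{proof}
Assume $\rho=0$ and $\sigma=0$. By \ref{Z1} and \ref{Z2}, there is $b$ with
$(a_i,b)\in\tr(T)$. By Proposition~\ref{prp:D}, $f_T$ is an isomorphism
$D(\m A)\to D(\m B)$, and the monolith of $D(\m A)$ relates $[\hat a_i]$ to
$[(a_1,a_2)]$. So the monolith of $D(\m B)$ relates $[\hat b]$ to
$[(b_1,b_2)]$. This means $(b,b_1)\in\beta$, and hence $(b,b_i)\in\beta$.
\end{proof}

\begin{rem}
In the same setting, \cite[Theorem 6.10]{bridges} concerns $T'=P\circ T\circ Q$.
Here $P$ is a certain bridge from $(\m A,\rho,\rho^+)$ to itself with trace
$(\rho:\rho^+)$, and $Q$ is a bridge from $(\m B,\sigma,\sigma^+)$ to itself
with trace $\beta$. That theorem finds inside $T'$ a bridge with the same
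anchors and trace which satisfies \ref{B3}. Since
$\tr(T')=\tr(P)\circ\tr(T)\circ\beta$, Theorem~\ref{thm:B3} shows that $T'$
itself satisfies \ref{B3}.
\end{rem}

We come to the main theorem.

\begin{thm}[Willard {\cite[Corollary 6.11 and Theorem 6.6]{bridges}}]
\label{thm:main}
Suppose $\rho,\sigma$ are meet-irreducible congruences of finite algebras
$\m A,\m B$ in a locally finite Taylor variety. These conditions are
equivalent:
\begin{enumerate}
\item \label{main:1}
Some bridge from $(\m A,\rho)$ to $(\m B,\sigma)$ is good.
\item \label{main:2}
Some bridge from $(\m A,\rho,\rho^+)$ to $(\m B,\sigma,\sigma^+)$ satisfies
\ref{B3}.
\item \label{main:3}
$\m A/\rho\sim\m B/\sigma$.
\end{enumerate}
When they hold, $\rho^+/\rho$ and $\sigma^+/\sigma$ are both abelian or both
nonabelian.
\end{thm}

\begin{proof}
Assume $\rho=0$ and $\sigma=0$, so that $\m A$ and $\m B$ are subdirectly
irreducible, with monoliths $\mu$ and $\kappa$. Condition \eqref{main:2} now
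asks for a similarity bridge from $\m A$ to $\m B$. Thus
\eqref{main:3}$\Rightarrow$\eqref{main:2} is Corollary~\ref{cor:easy}, and
\eqref{main:2}$\Rightarrow$\eqref{main:1} follows from Lemma~\ref{lm:compact}.

Assume \eqref{main:1}. Then there is a bridge $T$ with anchors $L\subseteq\mu$
and $R\subseteq\kappa$, and Proposition~\ref{prp:key} gives an isomorphism
$f_T:S(L)\to S(R)$. By Proposition~\ref{prp:S}, $S(L)$ is subdirectly
irreducible exactly when $\mu$ is abelian, and likewise for $S(R)$ and
$\kappa$. So the monoliths are both abelian or both nonabelian.

If they are abelian, then $D(\m A)=S(L)\cong S(R)=D(\m B)$. If they are
nonabelian, then $f_T$ is an isomorphism $\m A(L)\to\m B(R)$, and by \ref{Z2}
it maps $0_A$ onto $0_B$. Hence $D(\m A)=\m A\cong\m B=D(\m B)$. In both cases
\eqref{main:3} holds.
\end{proof}

For the congruences that Zhuk works with, the word ``good'' can be dropped.

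\begin{cor}[Willard {\cite[Corollary 6.12]{bridges}}]
Suppose $\rho,\sigma$ are irreducible congruences of finite algebras
$\m A,\m B$ in a locally finite Taylor variety. A bridge from $(\m A,\rho)$ to
$(\m B,\sigma)$ exists if and only if $\m A/\rho\sim\m B/\sigma$.
\end{cor}

\begin{proof}
The unique member of $\Cov(\rho)$ lies in every congruence strictly above
$\rho$. So $\rho$ is meet-irreducible, and that member lies in $\rho^+$. The
same holds for $\sigma$. By Lemma~\ref{lm:compact}, all bridges from
$(\m A,\rho)$ to $(\m B,\sigma)$ are therefore good, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
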